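\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\Kb}{\overline K}
\newcommand{\St}{\operatorname{St}}
\newcommand{\inv}{^{-1}}

\title[The closure of the smallest ideal]{The closure of the smallest ideal of $\beta\N$ is not semiprime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an ultrafilter $z$ on $\N$ which contains a set of Banach density zero and for which $z+z$ lies in the smallest ideal of $\beta\N$. Hence the closure of the smallest ideal is neither prime nor semiprime, which answers a question of Hindman and Strauss. The same conclusion holds in $\beta S$ for every infinite cancellative semigroup $S$. For $\N$ and for countable groups we also determine the right zero divisors modulo the smallest ideal and modulo its closure: they are the ultrafilters with infinite stabiliser. The proofs use the Boolean algebra of $d$-sets of a single ultrafilter.
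\end{abstract}

\maketitle

\section{Introduction}

A basic question about any notion of size for sets of natural numbers is whether small sets can add up to a large one. For ordinary sums this happens easily: every number is the sum of one whose digits in base $4$ lie in $\{0,1\}$ and one whose digits lie in $\{0,2\}$. Sums of ultrafilters are more rigid. The ultrafilter $p+q$ is generated by the sets
\[
\bigcup_{a\in A}(a+B_a),\qquad A\in p,\quad B_a\in q,
\]
and each $B_a$ may be thinned out after $a$ is known. For instance, if a non-principal $q$ contains a set of asymptotic density zero, then choosing sufficiently distant tails of that set shows that $p+q$ contains one too.

This paper concerns the corresponding problem for piecewise syndetic sets, that is, sets which have bounded gaps along arbitrarily long intervals. The semigroup $(\beta\N,+)$ has a smallest ideal $K$. Its closure $\Kb$ is again an ideal, and it consists of the ultrafilters all of whose members are piecewise syndetic. An ideal $I$ is \emph{prime} if $p+q\in I$ forces $p\in I$ or $q\in I$, and \emph{semiprime} if $z+z\in I$ forces $z\in I$. Hindman and Strauss asked whether $K$ and $\Kb$ have these properties and obtained partial results in \cite{HS96}; see \cite{HS,HS24} for the surrounding theory.

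The closest earlier work is Zelenyuk's construction of non-idempotent elements of finite order in $\beta\N$ \cite{Z21,Z22}. As we recall it, that construction passes to a limit of idempotents from one minimal right ideal, and it can be carried out so that $z\in\Kb\setminus K$ and $z+z\in K$. We therefore regard the negative answer for $K(\beta\N)$ itself as his. A limit of minimal idempotents lies in $\Kb$, so this does not decide the question for the closure, and we know of no earlier answer to it.

A related idea appears in work of Baro and Palac\'in \cite{BP}. Building on Newelski's operators $d_q$ \cite{N12,N14}, they identify the enveloping semigroup of a Stone space with the Stone space of the algebra generated by the sets $d_qX$. Two ultrafilters then act in the same way exactly when this algebra fails to separate them \cite[Proposition 2.10 and Corollary 2.11]{BP}, and the problem becomes that of finding a set which the algebra does not see. A similar criterion holds for one ultrafilter $q$ at a time. For the $q$ that we construct, a very thin set meets every non-empty $d_qX$. Every ultrafilter, including a minimal one, then acts on $q$ like an ultrafilter on that thin set. This leads to our main result, in which $K$ denotes the smallest ideal of $\beta S$.

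\begin{thm}[Theorem \ref{T:main} and Corollary \ref{C:main}]
Let $S$ be an infinite cancellative semigroup. There are idempotents $p,q\in\beta S$ such that none of $p$, $q$ and $qp$ lies in $\Kb$, whereas $pq$ and $(qp)^2$ are idempotents of $K$. In particular, $\Kb$ is neither prime nor semiprime. For $S=(\N,+)$, the ultrafilters $p$, $q$ and $q+p$ can be chosen to share a set of Banach density zero.
\end{thm}

We then ask which ultrafilters can be the right factor in such a product. In the countable case the answer depends only on the \emph{stabiliser} $\St(q)=\{e\in\beta S \mid eq=q\}$.

\begin{thm}[Theorem \ref{T:char}]
Let $S$ be $(\N,+)$ or a countably infinite group, and let $q\in\beta S$.
\begin{enumerate}[$i)$]
\item There is $p\notin K$ with $pq\in K$ if and only if $\St(q)$ is infinite.
\item If $q\notin\Kb$, then there is $p\notin\Kb$ with $pq\in\Kb$ if and only if $\St(q)$ is infinite. In that case one can even have $pq\in K$.
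\end{enumerate}
\end{thm}

We close the introduction with some comments on the proofs. Taking a limit of many left identities of one idempotent is an idea we owe to Zelenyuk's work cited above. The new step is to take the limit of the translates $se_s$, where $e_s\in\St(q)$ is concentrated on finite products whose last factor encodes $s$. The code keeps the limit on a thin set, and multiplication by $q$ erases the code. Example \ref{E:N} shows this mechanism in a few lines. The thin sets are relatives of the piecewise shifted product sets of \cite{BPS}.

The algebra of all $d_qX$ is one of Newelski's image algebras. For idempotent $q$ it generates a topology studied in \cite{HPS}, and stabilisers have long been examined from that point of view \cite{Z11}. Lemma \ref{L:thick} adapts a classical way of producing right cancellable ultrafilters, see \cite[Chapters 6 and 8]{HS}.

\section{Set-up on Stone spaces of $d$-sets}\label{sec:2}

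Throughout, $S$ is an infinite cancellative semigroup and $\beta S$ is the space of ultrafilters on $S$. Elements of $S$ are identified with principal ultrafilters. For $X\subset S$ we put $[X]=\{p\in\beta S \mid X\in p\}$ and $s\inv X=\{t\in S \mid st\in X\}$. The product of $\beta S$ is given by
\[
X\in pq \ \Leftrightarrow\ d_qX\in p, \qquad\text{where}\quad d_qX=\{s\in S \mid s\inv X\in q\}.
\]
It is associative, and the maps $p\mapsto pq$ for $q\in\beta S$ and $p\mapsto sp$ for $s\in S$ are continuous. Ideals and subsemigroups are non-empty by convention. The structure theory that we need is in \cite[Chapters 1 and 2]{HS}.

\begin{fact}\label{F:structure}
Let $T$ be a compact Hausdorff semigroup in which all maps $x\mapsto xy$ are continuous.
\begin{enumerate}
\item Every closed subsemigroup of $T$ contains an idempotent.
\item Every left ideal contains a minimal left ideal, and minimal left ideals are closed. Their union $K(T)$ is the smallest two-sided ideal. Every right ideal contains a minimal right ideal.
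\item A minimal left ideal and a minimal right ideal intersect in a group, and these groups cover $K(T)$.
\item For every idempotent $q$ there is an idempotent $w\in K(T)$ such that $wq=qw=w$.
\end{enumerate}
\end{fact}

We write $K=K(\beta S)$. A set $X\subset S$ is \emph{thick} if for every finite $F\subset S$ there is $t\in S$ with $Ft\subset X$. We call $X$ \emph{small} if $[X]\cap K=\emptyset$. Thus $p\notin\Kb$ exactly when $p$ has a small member. The next statements are in \cite[Section 4.4 and Theorem 3.40]{HS}.

\begin{fact}\label{F:beta}\leavevmode
\begin{enumerate}
\item The set $\Kb$ is a two-sided ideal, and a set is small if and only if it is not piecewise syndetic.
\item A set $X$ is thick if and only if $[X]$ contains a left ideal.
\item If two countable subsets of $\beta S$ have intersecting closures, then one of them meets the closure of the other.
\end{enumerate}
\end{fact}

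We shall recognise small sets with the following standard lemma.

\begin{lemma}\label{L:small}
Let $A\subset S$.
\begin{enumerate}
\item If a minimal left ideal $L$ meets $[A]$, then there is a finite $F\subset S$ such that $Fr$ meets $[A]$ for every $r\in L$.
\item If for every finite $F\subset S$ there is $t\in S$ with $FtA\cap A=\emptyset$, then $A$ is small. In particular, $A$ is small whenever $|A|<|S|$.
\item If $A\in w$ and $d_wA$ is finite, then $w\notin K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\in L$ the closure of $Sr$ is $(\beta S)r=L$, so $fr\in[A]$ for some $f\in S$. This condition on $r$ is open, and (1) follows by compactness.

Suppose now that $w\in K\cap[A]$, and apply (1) to the minimal left ideal containing $w$. For every $t\in S$ there is $f\in F$ with $ftw\in[A]$. Then $ftA$ and $A$ both belong to $ftw$, so they intersect. This proves the first part of (2). The second part holds because each equation $fta=a'$ has at most one solution $t$. Finally, $Ft$ meets $d_wA$ for every $t\in S$, so $d_wA$ is infinite by cancellation. This proves (3).
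\end{proof}

\begin{definition}
For $q\in\beta S$ let $\D_q=\{d_qX \mid X\subset S\}$. Its members are the \emph{$d$-sets} of $q$.
\end{definition}

Since $d_q$ is a homomorphism of Boolean algebras, $\D_q$ is a subalgebra of $\mathcal P(S)$. The next proposition is the version for a single ultrafilter of the duality in \cite[Section 2]{BP}. It says that the left ideal $(\beta S)q$ is the Stone space of $\D_q$, and that right multiplication by $q$ is the restriction map.

\begin{prop}\label{P:stone}
We have $pq=p'q$ if and only if $p\cap\D_q=p'\cap\D_q$. Moreover, $[A]q=(\beta S)q$ if and only if $A$ meets every non-empty $d$-set of $q$.
\end{prop}
\begin{proof}
The first assertion restates the definition of the product. For the second, note that $[A]q$ is closed and meets $[X]$ exactly when $A\cap d_qX\neq\emptyset$. Likewise, $(\beta S)q$ meets $[X]$ exactly when $d_qX\neq\emptyset$.
\end{proof}

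\section{Translations by stabilising ultrafilters}\label{sec:3}

In this section we produce ultrafilters which $\D_q$ cannot tell apart from a given one. If $T\in r$ and $(x_s)_{s\in T}$ is a family in $\beta S$, its limit along $r$ is
\[
\lim_{s\to r}x_s=\big\{X\subset S \ \big|\ \{s\in T \mid X\in x_s\}\in r\big\}.
\]

\begin{lemma}\label{L:lift}
Let $T\in r$, let $e_s\in\St(q)$ for $s\in T$, and set $p=\lim_{s\to r}se_s$. Then $pq=rq$.
\end{lemma}
\begin{proof}
For $s\in T$ and $X\subset S$ we have
\[
d_qX\in se_s \ \Leftrightarrow\ X\in se_sq=sq \ \Leftrightarrow\ s\in d_qX.
\]
Hence $p$ and $r$ contain the same $d$-sets of $q$, and Proposition \ref{P:stone} applies.
\end{proof}

To make use of the lemma we need a stabiliser with many elements, each carrying a visible label. Let $\kappa=|S|$ and $J\subset\kappa$. Let $\tau:J\to\kappa$ be a function such that $\tau\inv(\alpha)$ is unbounded in $\kappa$ for every $\alpha<\kappa$, and let $(y_\xi)_{\xi\in J}$ be elements of $S$. For a non-empty finite $H\subset J$, write $y_H$ for the product of the $y_\xi$ with $\xi\in H$, taken in increasing order of indices. For $\alpha,\gamma<\kappa$ set
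\[
P_\gamma=\{y_H \mid \min H\ge\gamma\},\qquad
P_\gamma^\alpha=\{y_H \mid \min H\ge\gamma \text{ and } \tau(\max H)=\alpha\}.
\]

\begin{prop}\label{P:tags}
There are idempotents $e_\alpha\in\beta S$, for $\alpha<\kappa$, such that $e_\alpha e_0=e_0$ and $P^\alpha_\gamma\in e_\alpha$ for all $\alpha,\gamma<\kappa$.
\end{prop}
\begin{proof}
Put $T=\bigcap_\gamma[P_\gamma]$ and $L_\alpha=\bigcap_\gamma[P^\alpha_\gamma]\subset T$. These closed sets are non-empty, as the fibres of $\tau$ are unbounded. If $\min H\ge\gamma$ and $\delta>\max H$, then $y_HP_\delta\subset P_\gamma$ and $y_HP^\alpha_\delta\subset P^\alpha_\gamma$. Therefore $P_\gamma\subset d_eP_\gamma$ for $e\in T$, and $P_\gamma\subset d_eP^\alpha_\gamma$ for $e\in L_\alpha$. So $T$ is a closed subsemigroup and each $L_\alpha$ is a left ideal of $T$.

Fix a minimal right ideal $R$ of $T$. By Fact \ref{F:structure} there is an idempotent $e_\alpha\in L_\alpha\cap R$. Minimality gives $R=e_\alpha T$, so $e_\alpha$ is a left identity for $R$. In particular $e_\alpha e_0=e_0$.
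\end{proof}

This is already enough to see that $\Kb$ is not prime in $\beta\N$.

\begin{example}\label{E:N}
Take $S=(\N,+)$ and $J=\{1,2,\dots\}$. Let $y_k=4^k$, and let $\tau(k)$ be the exponent of $2$ in $k$. Consider
\[
A=\Big\{\tau(\max H)+\sum_{k\in H}4^k \ \Big|\ H\subset J \text{ finite and non-empty}\Big\}.
\]
The elements with $\max H=k$ form a block inside $[4^k,2\cdot4^k]$. This block is a translate of a set of numbers whose digits in base $4$ lie in $\{0,1\}$. An interval of length $4^m$ meets at most one block with $k\ge m$, in at most $2^{m+1}$ points, and the earlier blocks have fewer than $2^m$ points altogether. Hence $A$ has Banach density zero, and so it is small.

Let $e_n$ be given by Proposition \ref{P:tags} and put $q=e_0$. Since $n+P^n_0\subset A$ for all $n\ge0$, the set $A$ belongs to $q$ and to every $n+e_n$. Now take any $r\in K$ and set $p=\lim_{n\to r}(n+e_n)$. Then $A\in p$, while $p+q=r+q\in K$ by Lemma \ref{L:lift}.

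The same computation for arbitrary $r$ gives $[A]+q=\beta\N+q$. Thus $A$ meets every non-empty $d$-set of $q$.
\end{example}

\section{Zero divisors in Stone--\v Cech compactifications}\label{sec:4}

\subsection{Cancellative semigroups}
To obtain an idempotent $p$, and to keep $qp$ outside $\Kb$, we enlarge the set of Example \ref{E:N} so that it is closed under suitable products. A shift is now allowed at several places of a word, but these places are still determined by the set of indices.

\begin{theorem}\label{T:main}
Let $S$ be an infinite cancellative semigroup. There are a small set $A\subset S$ and idempotents $p,q\in\beta S$ with the following properties:
\begin{enumerate}
\item the set $A$ has infinitely many pairwise disjoint left translates;
\item the set $A$ belongs to $p$, to $q$ and to $z=qp$;
\item the product $pq$ is an idempotent of $K$, and $z^2=z^3\in K$.
\end{enumerate}
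\end{theorem}
\begin{proof}
Let $S^1$ be $S$, with an identity adjoined if it has none. In a cancellative semigroup either of the equations $ab=a$ and $ba=a$ makes $b$ an identity, so $S^1$ is cancellative as well. Enumerate $S^1=\{g_\alpha \mid \alpha<\kappa\}$ without repetitions and with $g_0=1$.

Let $J$ be the set of even ordinals below $\kappa$, and split it into sets $J_\alpha$, for $\alpha<\kappa$, of size $\kappa$. Put $\tau(\xi)=\alpha$ if $\xi\in J_\alpha$ and $\alpha\le\xi$, and put $\tau(\xi)=0$ for the remaining $\xi\in J$. Then $\tau(\xi)\le\xi$, and all fibres of $\tau$ are unbounded.

We choose $y_\xi\in S$ for all $\xi<\kappa$, even or odd, by recursion. Call \emph{$\xi$-letters} the $g_\alpha$ with $\alpha\le\xi$ and the $y_\eta$ with $\eta<\xi$. Let $Q_\xi$ be the set of products of $\xi$-letters, where for finite $\xi$ we allow at most $2\xi+5$ factors. Then $1\in Q_\xi$ and $|Q_\xi|<\kappa$. By cancellation we can pick $y_\xi$ so that
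\begin{equation}\label{eq:free}
u\,y_\xi\,v\neq v' \qquad\text{for all } u,v,v'\in Q_\xi. \tag{$\ast$}
\end{equation}

For finite $H\subset J$ define $\pi(H)\in S^1$ recursively by $\pi(\emptyset)=1$ and
\[
\pi(H)=\pi(H\cap\alpha)\,g_\alpha\,y_{H\setminus\alpha},\qquad\text{where } \alpha=\tau(\max H).
\]
Here $H\cap\alpha$ is the set of elements of $H$ below $\alpha$, which omits $\max H$. Unfolding the recursion writes $\pi(H)$ as a product of at most $2|H|$ factors. Each $y_\eta$ with $\eta\in H$ occurs once, and the other factors are of the form $g_\alpha$ with $\alpha\le\max H$. We set
\[
A=\{\pi(H) \mid H\subset J \text{ finite and non-empty}\}\subset S.
\]

\medskip
\noindent\emph{Claim 1.} Let $\zeta$ be odd and let $f,f'$ be $\zeta$-letters. Then $f\,y_\zeta\,\pi(H)\neq f'\pi(H')$ for all finite $H,H'\subset J$.

\smallskip
\noindent\emph{Proof of Claim 1.} Suppose that equality holds, with $|H|+|H'|$ as small as possible. Assume first that $H$ and $H'$ do not have a common maximum, which includes the case where one of them is empty. Let $\xi=\max(H\cup H'\cup\{\zeta\})$. Since $\zeta\notin J$, the factor $y_\xi$ occurs exactly once in the equation, and all other factors are $\xi$-letters. If $\xi$ is finite, each side has at most $2\xi+4$ factors. This contradicts \eqref{eq:free}.

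So $\max H=\max H'$. With $\alpha=\tau(\max H)$ the equation reads
\[
f\,y_\zeta\,\pi(H\cap\alpha)\,g_\alpha\,y_{H\setminus\alpha}
= f'\,\pi(H'\cap\alpha)\,g_\alpha\,y_{H'\setminus\alpha}.
\]
We have $H\setminus\alpha\neq H'\setminus\alpha$, for otherwise cancellation would give a smaller counterexample. Let $\eta\ge\alpha$ be the largest element of the symmetric difference of these two sets. Cancel the common final factors $y_\theta$ with $\theta>\eta$, and let $\xi=\max\{\eta,\zeta\}$. In the remaining equation $y_\xi$ occurs exactly once, and all other factors are $\xi$-letters. If $\xi$ is finite, each side has at most $3+2(\eta+1)\le2\xi+5$ factors. Again this contradicts \eqref{eq:free}. \hfill$\square${\tiny Claim 1}
\medskip

A finite set $F\subset S$ consists of $\zeta$-letters for some odd $\zeta$. Taking $f'=1$ in Claim 1 gives $Fy_\zeta A\cap A=\emptyset$, so $A$ is small by Lemma \ref{L:small}(2). Taking $f=1$ and $f'=y_\eta$ with $\eta<\zeta$ shows that the sets $y_\zeta A$, for odd $\zeta$, are pairwise disjoint. This proves (1).

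Next we define when a finite subset of $J$ is \emph{$\gamma$-high}. The empty set is $\gamma$-high. A non-empty $H$ is $\gamma$-high if $\alpha=\tau(\max H)$ satisfies $\alpha\ge\gamma$ and $H\cap\alpha$ is $\gamma$-high. Let $A_\gamma$ be the set of all $\pi(H)$ with $H$ non-empty and $\gamma$-high. The sets $A_\gamma$ decrease as $\gamma$ grows, and $A_0=A$. If $\min H\ge\alpha=\tau(\max H)$, then $H$ is $\alpha$-high and $\pi(H)=g_\alpha y_H$. Hence
\begin{equation}\label{eq:tag}
g_\alpha P^\alpha_\alpha\subset A_\alpha \qquad\text{for all }\alpha<\kappa. \tag{$\ast\ast$}
\end{equation}

\medskip
\noindent\emph{Claim 2.} For every $a\in A_\gamma$ there is $\delta<\kappa$ with $aA_\delta\subset A_\gamma$.

\smallskip
\noindent\emph{Proof of Claim 2.} Write $a=\pi(H)$ with $H$ non-empty and $\gamma$-high, and let $\delta=\max H+1$. Note that $\delta>\gamma$. We show by induction on $|H'|$ that, for $\delta$-high $H'$, the set $H\cup H'$ is $\gamma$-high and $\pi(H\cup H')=\pi(H)\pi(H')$. This is clear when $H'$ is empty. Otherwise let $\alpha=\tau(\max H')\ge\delta$. Then $\max(H\cup H')=\max H'$, and
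\[
(H\cup H')\cap\alpha=H\cup(H'\cap\alpha),\qquad (H\cup H')\setminus\alpha=H'\setminus\alpha.
\]
Both assertions now follow from the induction hypothesis for $H'\cap\alpha$. \hfill$\square${\tiny Claim 2}
\medskip

Put $T'=\bigcap_\gamma[A_\gamma]$. By Claim 2 we have $A_\gamma\subset d_{p'}A_\gamma$ for every $p'\in T'$, and so $[A_\gamma]\,T'\subset[A_\gamma]$ for every $\gamma$. In particular, $T'$ is closed under products and $[A]\,T'\subset[A]$.

Let $e_\alpha$ be given by Proposition \ref{P:tags} and set $q=e_0$. Then $A\in q$ by \eqref{eq:tag}. Choose an idempotent $w\in K$ with $wq=qw=w$, and consider the closed set
\[
U=\{p\in T' \mid pq=w \text{ and } pw=w\}.
\]

\medskip
\noindent\emph{Claim 3.} The set $U$ is a subsemigroup of $\beta S$.

\smallskip
\noindent\emph{Proof of Claim 3.} If $p_1,p_2\in U$, then $p_1p_2q=p_1w=w$ and $p_1p_2w=w$, so $p_1p_2\in U$. It remains to find an element of $U$. For $s\in S$ let $\alpha(s)$ be the index with $s=g_{\alpha(s)}$, and put
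\[
p_0=\lim_{s\to w}s\,e_{\alpha(s)}.
\]
By Lemma \ref{L:small}(2) the ultrafilter $w$ has no member of size less than $\kappa$. Thus $\{s \mid \alpha(s)\ge\gamma\}\in w$ for every $\gamma$. For such $s$ we have $A_\gamma\in se_{\alpha(s)}$ by \eqref{eq:tag}, and therefore $p_0\in T'$.

Each $e_\alpha$ lies in $\St(q)$. It also lies in $\St(w)$, because $e_\alpha w=e_\alpha qw=qw=w$. Two applications of Lemma \ref{L:lift} give $p_0q=wq=w$ and $p_0w=ww=w$. So $p_0\in U$. \hfill$\square${\tiny Claim 3}
\medskip

Let $p$ be an idempotent of $U$. Then $p\in[A]$ and $z=qp\in[A]\,T'\subset[A]$, which proves (2). Finally $pq=w$, and
\[
z^2=q(pq)p=wp\in K,\qquad z^3=w(pq)p=wp.
\]
This proves (3).
\end{proof}

\begin{cor}\label{C:main}
For every infinite cancellative semigroup $S$, the ideal $\Kb$ is neither prime nor semiprime. In $\beta\N$ the same is true of every ideal whose elements contain only sets of positive upper Banach density.
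\end{cor}
\begin{proof}
Every ideal contains $K$, and hence contains $z^2$. So no ideal disjoint from $[A]$ is semiprime, and a fortiori none is prime. This applies to $\Kb$ because $A$ is small. A subset of $\N$ with $m$ pairwise disjoint translates has upper Banach density at most $1/m$. Thus for $S=\N$ the set $A$ has Banach density zero, which gives the second assertion.
\end{proof}

\subsection{Countable groups and the natural numbers}
From now on $S$ is $(\N,+)$ or a countably infinite group, written multiplicatively in both cases. Besides countability and cancellation, we use only that $S\setminus sS$ is finite for every $s\in S$. Fix non-empty finite sets $F_1\subset F_2\subset\cdots$ with union $S$. Our goal is the following converse to the construction above.

\begin{theorem}\label{T:char}
For $q\in\beta S$ the following are equivalent:
\begin{enumerate}
\item The stabiliser $\St(q)$ is infinite.
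\item The map $p\mapsto pq$ has an infinite fibre.
\item There is $p\notin K$ with $pq\in K$.
\end{enumerate}
If $q\notin\Kb$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item There is $p\notin\Kb$ with $pq\in K$.
\item There is $p\notin\Kb$ with $pq\in\Kb$.
\end{enumerate}
\end{theorem}

We need four lemmas. The first is well known. Recall that $p\mapsto sp$ is injective on $\beta S$ for $s\in S$, since it extends an injection of $S$.

\begin{lemma}\label{L:cancel}
Let $q\in\beta S$. The map $s\mapsto sq$ is injective on $S$. If $q\notin K$ then $Sq\cap K=\emptyset$, and if $q\notin\Kb$ then $Sq\cap\Kb=\emptyset$.
\end{lemma}
\begin{proof}
Let $s\ne t$. The graph on $S$ with edges $\{sa,ta\}$, for $a\in S$, has no loops and has degree at most $2$. So it has a proper colouring with three colours, and $sq$ and $tq$ contain different colour classes.

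If $sq\in K$, let $u$ be the identity of a subgroup of $K$ containing $sq$. Then $squ=sq$, so $q=qu\in K$. It follows that if $B$ is small then so is $sB$, because $[sB]=s[B]$. This gives the assertion about $\Kb$.
\end{proof}

The second lemma says that the $d$-sets of a non-minimal ultrafilter cut out all subsets of some thick set.

\begin{lemma}\label{L:thick}
Let $q\notin K$, and let $E_1,E_2,\dots$ be non-empty finite subsets of $S$. There are $t_n\in S$ such that the blocks $E_nt_n$ are pairwise disjoint and, writing $T$ for their union, there are pairwise disjoint sets $W_t\in tq$ for $t\in T$. In particular, $r\mapsto rq$ is injective on $[T]$.
\end{lemma}
\begin{proof}
Fix a minimal left ideal $L$. The set $Lq$ is closed and contained in $K$, so it misses $Sq$ by Lemma \ref{L:cancel}. We choose the blocks in turn, keeping $[W_t]\cap Lq=\emptyset$.

Let $W$ be the union of the finitely many sets $W_t$ chosen so far. Then $L\subset[S\setminus d_qW]$, so $S\setminus d_qW$ is thick. Choose $t_n$ with $E_nt_n\cap d_qW=\emptyset$. The earlier blocks lie in $d_qW$, so the new one is disjoint from them. The points $tq$ with $t\in E_nt_n$ are distinct and lie outside the closed set $[W]\cup Lq$. Hence they have pairwise disjoint neighbourhoods $[W_t]$ avoiding this set.

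For $X\subset T$ we now have $T\cap d_q\big(\bigcup_{t\in X}W_t\big)=X$. The last assertion follows from Proposition \ref{P:stone}.
\end{proof}

\begin{lemma}\label{L:fibre}
If $\St(q)$ is finite, then every fibre of $p\mapsto pq$ has at most $|\St(q)|+1$ elements.
\end{lemma}
\begin{proof}
We first note that $\overline Z\cap\overline{Z'}=\overline{Z\cap Z'}$ whenever $Z$ and $Z'$ are relatively closed subsets of the countable set $Sq$. Indeed, let $y\in\overline Z\cap\overline{Z'}$ and $X\in y$. By Fact \ref{F:beta}(3), one of the sets $Z\cap[X]$ and $Z'\cap[X]$ meets the closure of the other. A common point lies in $Sq$, and so it lies in $Z\cap Z'\cap[X]$.

Now let $p_1,\dots,p_m$ be distinct ultrafilters with $p_iq=y$, and choose pairwise disjoint sets $A_i\in p_i$. The sets $Z_i=[A_i]q\cap Sq$ are relatively closed in $Sq$, and $y\in\overline{Z_i}$ because $A_iq\subset Z_i$. By the first paragraph and induction, they have a common point $sq$. So there are $r_i\in[A_i]$, necessarily distinct, with $r_iq=sq$.

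At most one $r_i$ is principal, by Lemma \ref{L:cancel}. Each of the others contains the cofinite set $sS$, so it has the form $se_i$. From $se_iq=sq$ we get $e_i\in\St(q)$. Hence $m-1\le|\St(q)|$.
\end{proof}

The last lemma lets us pass from $\Kb$ to $K$.

\begin{lemma}\label{L:countable}
Let $X\subset\beta S$ be a non-empty countable set disjoint from $\Kb$. If $\overline X$ misses $K$, then it misses $\Kb$.
\end{lemma}
\begin{proof}
For $Z\subset\beta S$ write $F_n\inv Z=\{r \mid F_nr\cap Z\ne\emptyset\}$. We claim that for each $n$ there is $C_n\subset S$ such that $\overline X\subset[C_n]$ and $F_n\inv[C_n]$ contains no left ideal. Otherwise the closed sets $\{r \mid Sr\subset F_n\inv[C]\}$, for $[C]\supset\overline X$, are non-empty. They form a downward directed family, so they have a common point $r$. As $F_n$ is finite, we get $Sr\subset F_n\inv\overline X$. The latter set is closed, so it contains $(\beta S)r$ and hence a point $r'\in K$. Then $F_nr'$ meets $\overline X\cap K$, a contradiction.

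Write $X=\{x_1,x_2,\dots\}$, and choose small sets $B_n\in x_n$ with $B_n\subset C_1\cap\dots\cap C_n$. Let $B=\bigcup_nB_n$. Since $\overline X\subset[B]$, it suffices to show that $B$ is small. For every $n$ we have $B\subset B_1\cup\dots\cup B_{n-1}\cup C_n$, and so $K\cap[B]\subset[C_n]$. If a minimal left ideal $L$ met $[B]$, then Lemma \ref{L:small}(1) would give $n$ with
\[
L\subset F_n\inv(K\cap[B])\subset F_n\inv[C_n].
\]
This contradicts the choice of $C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
Lemma \ref{L:fibre} shows that (2) implies (1).

Assume (3). Apply Lemma \ref{L:thick} to $p$, with $E_n=F_n$. Any union of infinitely many blocks is thick, so $T$ contains infinitely many pairwise disjoint thick sets. Hence $[T]$ contains pairwise disjoint left ideals $L_1,L_2,\dots$. Each $L_i\,pq$ is a left ideal inside the minimal left ideal containing $pq$, so the two are equal. Pick $r_i\in L_i$ with $r_ipq=pq$. The ultrafilters $r_ip$ are distinct by Lemma \ref{L:thick}, and they lie in one fibre. So (2) holds.

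Next assume (1). We prove (3), and also (4) when $q\notin\Kb$. If $q\in K$, then any $p\in S$ witnesses (3), so suppose that $q\notin K$. An infinite subset of a Hausdorff space contains an infinite sequence of points with pairwise disjoint neighbourhoods. Thus we can choose $e_s\in\St(q)$ and pairwise disjoint sets $B_s\in e_s$, for $s\in S$.

Apply Lemma \ref{L:thick} to $q$, with $E_n=F_n\cup F_nF_n$. If $q\notin\Kb$, use Lemma \ref{L:cancel} to shrink each $W_t$ to a small member of $tq$. The sets $V_t=d_qW_t$, for $t\in T$, are pairwise disjoint. Moreover, $V_t\in te$ for every $e\in\St(q)$, because $teq=tq$. Let $T_1=\bigcup_nF_nt_n$, which is thick. For $t\in F_nt_n$ define
\[
A_t=tB_t\cap V_t\cap\bigcap_{h\in F_n}h\inv V_{ht}.
\]
This makes sense since $ht\in E_nt_n$. The sets $A_t$ are pairwise disjoint, and $A_t\in te_t$. Put $A=\bigcup_{t\in T_1}A_t$.

\medskip
\noindent\emph{Claim.} If $w\in[A]$ contains none of the sets $A_t$, then $w\notin K$.

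\smallskip
\noindent\emph{Proof of the Claim.} Let $h\in S$ be an element other than the identity, and choose $m$ with $h\in F_m$. Let $t\in F_nt_n$ with $n\ge m$. Then $hA_t\subset V_{ht}\cap htB_t$. On the other hand, $A\cap V_{ht}$ is empty or equal to $A_{ht}$, so it is contained in $htB_{ht}$. As $ht\neq t$, the sets $B_t$ and $B_{ht}$ are disjoint. It follows that $hA_t\cap A=\emptyset$.

We have excluded only finitely many $t$, so the union of the remaining $A_t$ belongs to $w$. Hence $h\notin d_wA$. Thus $d_wA$ has at most one element, and Lemma \ref{L:small}(3) applies. \hfill$\square${\tiny Claim}
\medskip

Take $r\in K\cap[T_1]$ and set $p=\lim_{t\to r}te_t$. By Lemma \ref{L:lift} we have $pq=rq\in K$. Also $A\in p$, and $p$ contains no $A_t$ because $r$ is non-principal. So $p\notin K$ by the Claim, which gives (3). If $q\notin\Kb$, then each $A_t$ is small, since $[A_t]q\subset[W_t]$ and $K$ is a right ideal. Together with the Claim, this shows that $A$ is small. Hence $p\notin\Kb$, which gives (4).

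Clearly (4) implies both (3) and (5). Finally, assume that $q\notin\Kb$ and that (5) holds, and take a small set $A'\in p$. The countable set $A'q$ misses $\Kb$ by Lemma \ref{L:cancel}, while its closure $[A']q$ contains the point $pq\in\Kb$. By Lemma \ref{L:countable} there is $p'\in[A']$ with $p'q\in K$. As $p'\notin\Kb$, we obtain (4).
\end{proof}

\begin{remark}
Both alternatives of Theorem \ref{T:char} occur among non-principal idempotents outside $K$. The idempotent $q$ of Theorem \ref{T:main} satisfies (4). On the other hand, a right maximal idempotent $q$ of $\beta G\setminus G$, for a countable group $G$, has finite stabiliser by \cite[Theorem 9.4]{HS}. For such $q$ we have $pq\in K$ only when $p\in K$.
\end{remark}

\end{document}
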